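\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Homeo}{\mathrm{Homeo}^+}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title[$\R$--covered foliations but no uniform foliations]{Hyperbolic $3$--manifolds with $\R$--covered foliations but no uniform foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many closed hyperbolic $3$--manifolds which carry a co-orientable $\R$--covered foliation but no co-orientable uniform foliation. In particular, they have no co-orientable slithering over the circle. Thurston conjectured that $\R$--covered foliations of hyperbolic $3$--manifolds are uniform, and Calegari found counterexamples on manifolds that fiber. Our examples show that the conjecture remains false even if one is allowed to replace the foliation by any other co-orientable one. We use Heegaard Floer homology to force a certain element to act freely on the leaf space of every $\R$--covered foliation, and a relation in the fundamental group to turn this into an inequality of Baumslag--Solitar type.
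\end{abstract}

\maketitle

\section{Foliations and actions on the line}

\subsection{$\R$--covered and uniform foliations}

\begin{defn}
Let $\F$ be a foliation of a closed $3$--manifold $M$, with lift $\tilde\F$ to the universal cover $\tilde M$. Then $\F$ is {\em $\R$--covered} if there is a homeomorphism $\tilde M\to\R^2\times\R$ taking the leaves of $\tilde\F$ to the planes $\R^2\times\text{point}$. A taut foliation is {\em uniform} if any two leaves of $\tilde\F$ are at finite Hausdorff distance.
\end{defn}

{\em Throughout the paper, $3$--manifolds are oriented, and foliations and slitherings are co-oriented.} Foliations have smooth leaves and continuous tangent planes. Every topological foliation is isotopic to one of this kind \cite{Ca01}.

The basic examples of uniform foliations come from Thurston's {\em slitherings} \cite{Th97}. These are fibrations $\tilde M\to S^1$ whose fibers are permuted by $\pi_1(M)$. Every uniform foliation is $\R$--covered \cite[Theorem 1.1]{FP}. Thurston conjectured the converse for hyperbolic $M$, and Calegari \cite{Ca99} disproved it by gluing together slitherings with incommensurable periods and passing to branched covers.

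The foliations in \cite{Ca99} are perturbations of fibrations, so the manifolds which carry them also carry uniform foliations. There are hyperbolic manifolds which do not slither, such as those of \cite{RSS}, but these have no taut foliation at all. Moreover, Calegari \cite{Ca00} and Fenley \cite{Fe02} showed that $\R$--covered foliations share the main structure of uniform ones, namely a universal circle and a regulating pseudo-Anosov flow. One might therefore hope that the two kinds of foliation live on the same hyperbolic manifolds. We will show in Theorem~\ref{main} that they do not.

Our manifolds are Dehn fillings of a single manifold $N$. In Section~\ref{floer} we find a condition under which the core of a filling acts freely on the leaf space of {\em every} $\R$--covered foliation. In Section~\ref{block} we build a piece of $N$ which guarantees this condition, and whose fundamental group has a relation incompatible with uniformity. In Section~\ref{closing} we close up this piece in such a way that an $\R$--covered foliation exists.

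\subsection{An obstruction to uniformity}

For $f,g\in\Homeo(\R)$ write $f\ge g$ if $f(x)\ge g(x)$ for all $x$. This order is invariant under multiplication on either side. Call $f$ {\em positive} if $f(x)>x$ for all $x$, and {\em negative} if $f^{-1}$ is positive. Any two positive elements are conjugate in $\Homeo(\R)$. We write $[f,g]=fgf^{-1}g^{-1}$.

\begin{lem}\label{obstruction}
Let $\F$ be an $\R$--covered foliation of $M$. Suppose that $\mu,g\in\pi_1(M)$ act on the leaf space so that $\mu$ is positive and $g\mu g^{-1}\ge\mu^2$. Then $\F$ is not uniform.
\end{lem}

\begin{proof}
Choose a coordinate on the leaf space in which $\mu(y)=y+1$. Then $g(y+1)\ge g(y)+2$, so $g(y)-y\to\pm\infty$ as $y\to\pm\infty$. Hence $g$ has a largest fixed point $y_0$, and $g^n(y_1)\to\infty$ for $y_1>y_0$.

Suppose the leaves $y_0,y_1$ are at Hausdorff distance less than $d$. Since $g$ is an isometry of $\tilde M$, the same is true of $y_0$ and $g^n(y_1)$. So a fixed ball of radius $d$ centered on the leaf $y_0$ meets all the leaves $g^n(y_1)$. This is impossible, since the ball has bounded image in the leaf space.
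\end{proof}

\subsection{Building $\R$--covered foliations from flows}

Let $X$ be a compact connected manifold, and let $D\subset\tilde X$ be a relatively compact set containing exactly one point of each $\pi_1(X)$--orbit. A path $\sigma$ in $X$ has a lift starting in $D$, and this lift ends in $[\sigma]D$ for a unique $[\sigma]\in\pi_1(X)$. We have $[\sigma\sigma']=[\sigma][\sigma']$, and paths of bounded length give only finitely many elements. Changing $D$, or mapping $X$ to another compact manifold, changes $[\sigma]$ only by left and right factors taken from a finite set. If $\sigma$ is an orbit segment of a flow, $|\sigma|$ denotes its duration.

\begin{lem}\label{flow}
Let $\phi_t$ be a smooth flow on a closed aspherical $3$--manifold $M$, and let $\rho\colon\pi_1(M)\to\Homeo(\R)$ be a representation. Suppose that for all $a,b\in\R$ we have $\rho[\sigma](a)>b$ for every orbit segment $\sigma$ of sufficiently long duration. Then $M$ has an $\R$--covered foliation, transverse to the flow, whose leaf space action is $\rho$.
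\end{lem}

\begin{proof}
Let $\chi\ge0$ be a smooth compactly supported function on $\tilde M$ whose translates sum to $1$, and put
$$\eta(x,y)=\sum_{g\in\pi_1(M)}\chi(g^{-1}x)\,\rho(g)^{-1}(y).$$
This function on $\tilde M\times\R$ is invariant under the diagonal action, and each $\eta(x,\cdot)$ is an increasing homeomorphism of $\R$. By invariance and the hypothesis, $\eta(\phi_tx,y)\to\mp\infty$ as $t\to\pm\infty$, locally uniformly in $(x,y)$.

Let $\beta$ be a smooth function equal to $1$ on $(-\infty,0]$, equal to $0$ on $[1,\infty)$, and strictly decreasing in between. Define
$$\Theta(x,y)=\int_{-\infty}^0\beta(\eta(\phi_tx,y))\,dt-\int_0^\infty\bigl(1-\beta(\eta(\phi_tx,y))\bigr)\,dt .$$
Locally these are integrals over compact intervals. So $\Theta$ is invariant, and is continuous together with its derivatives in $x$. It satisfies $\Theta(\phi_tx,y)=\Theta(x,y)+t$. Every orbit passes through the region $0<\eta<1$, so $\Theta$ is strictly decreasing in $y$. By monotone convergence it tends to $\mp\infty$ as $y\to\pm\infty$.

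It follows that the smooth surfaces $L_y=\{x:\Theta(x,y)=0\}$ partition $\tilde M$, that $gL_y=L_{\rho(g)y}$, and that each of them meets every orbit exactly once. The map $(x,y)\mapsto\phi_{-\Theta(x,y)}(x)$ is a homeomorphism $L_0\times\R\to\tilde M$ taking $L_0\times y$ to $L_y$. Since $\tilde M$ is contractible, $L_0$ is a plane.
\end{proof}

\section{Knots which fix no leaf}\label{floer}

In this section $Y$ is a closed $3$--manifold containing a nonseparating sphere, and $K\subset Y$ is a null-homologous knot. Let $N$ be its exterior, $\mu$ its meridian, and $S\subset N$ a Seifert surface. For odd $n$ let $Y_{n/2}$ be the result of $n/2$ surgery on $K$. Let
$$\ell\colon H_1(N)\to\Z$$
be {\em twice} the intersection number with $S$, so that $\ell(\mu)=2$. It descends to a homomorphism $\ell\colon H_1(Y_{n/2})\to\Z/n$. We identify $H^2(Y_{n/2})$ with $H_1(Y_{n/2})$ by duality.

We will evaluate $\ell$ on the Euler class of a foliation in two ways. For other uses of the Euler class in Dehn filling, see \cite{Hu}.

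\subsection{The Euler class of a taut foliation}

Let $M$ be a closed $3$--manifold. A class $\omega\in H_1(M;\R)$ determines twisted Heegaard Floer groups $\underline{\widehat{HF}}(M,\s,\omega;\Lambda)$ over the Novikov field $\Lambda$, one for each $\s\in\Spinc(M)$; see \cite[Section 2]{Ni}. Call $\omega$ {\em generic} if it defines an injection $H^1(M;\Z)\to\R$. In this case $\Lambda$ is an extension of the field of fractions of $\Z[H^1(M;\Z)]$. So the set of $\s$ for which the group is nonzero is the same for all generic $\omega$. We call this set the {\em support} of $M$. It is invariant under conjugation $\s\mapsto\bar\s$, and does not depend on the orientation of $M$.

We use two results from the literature.

\medskip\noindent{\bf (A)} {\em If $M$ is hyperbolic and $\F$ is a taut foliation of $M$, then the support contains some $\s$ with $c_1(\s)=e(T\F)$.}

\smallskip
Indeed, after an isotopy there is a closed $2$--form which is positive on $T\F$ \cite{CKR}, and this is an open condition on the form. Hence the contact structures approximating $\F$ \cite{Bo,KR} have weak semi-fillings whose symplectic classes fill an open subset of $H^2(M;\R)$. One of these classes is generic, and the contact invariant twisted by it is nonzero by Ozsv\'ath--Szab\'o \cite[Theorem 4.2]{OS04}. Compare \cite[Lemma 3.5 and Theorem 3.6]{Ni}.

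\medskip
The second result is Ni's surgery formula. Let $O\subset\R P^3$ be the core of a genus one Heegaard splitting, and let $K'=K\#O\subset Y'=Y\#\R P^3$. The manifolds $Y_{n/2}$ are the integral surgeries on $K'$ \cite[Section 7]{OS11}.

\medskip\noindent{\bf (B)} {\em There are a finite set $\mathcal X$ of relative $\Spinc$ structures on $(Y,K)$, and relative $\Spinc$ structures $\zeta_0,\zeta_1$ on $(\R P^3,O)$ inducing the two different $\Spinc$ structures on $\R P^3$, with the following property. For all large odd $n$, the support of $Y_{n/2}$ is the image of
$$\mathcal X'=\{\xi\#\zeta_j:\xi\in\mathcal X,\ j=0,1\}$$
under a map from relative $\Spinc$ structures on $(Y',K')$ to $\Spinc(Y_{n/2})$ which is affine over the natural map $H_1(Y'-K')\to H_1(Y_{n/2})$.}

\smallskip
This is the twisted form of the large surgery formula \cite[Theorem 4.1]{OS11}, as given in \cite[Propositions 2.5 and 2.6, Lemma 5.3, and the proof of Lemma 5.2]{Ni}. One applies it to a fixed cycle $\omega\subset N$ which is generic in $Y$, and hence in every $Y_{n/2}$. The set $\mathcal X$ consists of those $\xi$ for which the complex $\widehat A_\xi(Y,K,\omega)$ has nonzero homology. It is finite because the nonseparating sphere makes the twisted Floer homology of $Y$ vanish.

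\begin{lem}\label{odd}
There is a constant $C$ such that, for all odd $n$ with $|n|$ large and all $\s$ in the support of $Y_{n/2}$, the residue $\ell(c_1(\s))\in\Z/n$ is represented by an odd integer of absolute value at most $C$.
\end{lem}

\begin{proof}
By reversing the orientation of $Y$ if necessary, we may take $n>0$. The group $H_1(Y'-K')$ is obtained from $H_1(N)$ by adjoining a generator $x$ of $H_1(\R P^3-O)$, with $2x=\mu$. Extend $\ell$ by $\ell(x)=1$. Since $n$ is odd, this is compatible with $\ell$ on $H_1(Y_{n/2})$.

Choose an integer valued function $a$ on the relative $\Spinc$ structures of $(Y',K')$ which is affine over $\ell$. It induces an affine function $\bar a\colon\Spinc(Y_{n/2})\to\Z/n$. Put $I=a(\mathcal X')$. This finite set is independent of $n$, and we may assume it is nonempty.

Changing $\xi$ changes $a(\xi\#\zeta_j)$ by an even integer. Changing $\zeta_0$ to $\zeta_1$ changes it by a fixed odd integer $d$, since $\zeta_1-\zeta_0$ is an odd multiple of $x$. So $I=I_0\cup(I_0+d)$, where the elements of $I_0$ all have the same parity. In particular
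$$c=\min I+\max I$$
is odd.

The sum $\bar a(\s)+\bar a(\bar\s)$ is a constant $c'\in\Z/n$. By (B) and conjugation symmetry, the image of $I$ in $\Z/n$ is invariant under $i\mapsto c'-i$. When $n>2\operatorname{diam}I$ this image has a unique longest gap, and the reflection must exchange the endpoints of that gap. Thus $c'\equiv c$. If $\s$ is in the support, then $\bar a(\s)\equiv i$ for some $i\in I$, and
$$\ell(c_1(\s))=\bar a(\s)-\bar a(\bar\s)\equiv 2i-c .$$
This integer is odd and has absolute value at most $\operatorname{diam}I$.
\end{proof}

\subsection{The universal circle}

Suppose now that $M=Y_{n/2}$ is hyperbolic, and that $\F$ is an $\R$--covered foliation of $M$. It has no Reeb components and hence no torus leaves, so it is taut. By Candel's theorem \cite{Can} we may assume that its leaves are hyperbolic.

Calegari \cite{Ca00} and Fenley \cite{Fe02} show that the circles at infinity of the leaves of $\tilde\F$ can be identified, continuously and equivariantly, with a single circle $S^1_{\rm univ}$ on which $\pi_1(M)$ acts; see also \cite[Theorem 3.1]{Ca99}. Sending a unit vector to the endpoint of its geodesic ray identifies the unit tangent bundle of $\F$ with the flat circle bundle of this action.

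Let $\gamma\in\pi_1(M)$ be the core of the surgery, and suppose that $\gamma$ preserves a leaf of $\tilde\F$. As a deck transformation it is not a nontrivial elliptic isometry of this leaf, so it fixes a point of $S^1_{\rm univ}$. This gives a flat section of the circle bundle over the surgery solid torus. The resulting relative Euler class $\tilde e\in H^2(N,\partial N)=H_1(N)$ maps to $e(T\F)$. Therefore
$$\ell(e(T\F))\equiv\pm2\langle\tilde e,S\rangle\pmod n .$$
The Milnor--Wood inequality gives $|\langle\tilde e,S\rangle|\le2\operatorname{genus}(S)$. So $\ell(e(T\F))$ is represented by an {\em even} integer which is bounded independently of $n$. For large $|n|$ this contradicts (A) and Lemma~\ref{odd}. We conclude:

\begin{thm}\label{free}
Let $K$ be a null-homologous knot in a closed $3$--manifold $Y$ which contains a nonseparating sphere. For all odd $n$ with $|n|$ sufficiently large, if $Y_{n/2}$ is hyperbolic, then the core of the surgery acts without fixed points on the leaf space of every $\R$--covered foliation of $Y_{n/2}$.
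\end{thm}

\section{A block with a positive flow}\label{block}

\subsection{Books}

Fix integers $k\ge2$ and $d\ge1$. Let $\Delta\subset\mathbb C$ be the polygon on which the real and imaginary parts of $\zeta^{kd}$ both lie in $[-1,1]$. A {\em binding} of valence $2k$ and degree $d$ is the mapping torus of the rotation of $\Delta$ through $2\pi/d$. Give it the vector field
$$\nabla\operatorname{Re}\zeta^{kd}+f\,\partial_t ,$$
where $f\ge0$ is a radial function equal to $1$ near the origin and $0$ near $\partial\Delta$. The core is a closed orbit of saddle type, and we may orient it either way. An orbit spends bounded time outside the region $f=1$. So an orbit segment $\sigma$ winds at least $|\sigma|-C$ times in the direction of the core, for a constant $C$.

The boundary of the binding consists of $4k$ parallel annuli, each going $d$ times around the core. There are $k$ incoming and $k$ outgoing annuli, which alternate. They are separated by $2k$ {\em tangential} annuli, foliated by spanning orbit segments.

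\begin{defn}
A {\em page} is a product $P\times[-1,1]$ with the vertical flow, where $P$ is a compact connected oriented surface with boundary and $\chi(P)<0$. A {\em book} is an oriented manifold obtained from pages and bindings by matching the annuli of $\partial P\times[-1,1]$ with the tangential annuli, so that the flows fit together after rescaling in a collar.
\end{defn}

The boundary of a book is transverse to the flow. We call the central curves of the incoming and outgoing annuli the {\em seams}.

We need some standard facts about books of $I$--bundles. They hold also if an open tube about the core of a binding is removed. A book is irreducible and has incompressible boundary. Every incompressible torus is parallel to the boundary of a removed tube. Every essential annulus is isotopic either to a vertical annulus in a page, or into a binding. In particular its boundary can be isotoped off the seams.

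These facts follow by making a surface meet the tangential annuli minimally. Arcs of intersection can be removed because a meridian of a binding crosses tangential annuli $2kd\ge4$ times. Circles can be removed because the pages have negative Euler characteristic.

\subsection{The first book}

Let $T$ be a torus, and let $\mu,\lambda$ be oriented simple curves on $T$ meeting once. Let $Q$ be a sphere with six holes $d_1,\dots,d_6$. Form $B$ from $T\times[0,1]$ and $Q\times[-1,1]$ by attaching the annuli $d_i\times[-1,1]$ to $T\times1$, parallel to $\mu$ and in cyclic order along $\lambda$. We do this so that the annulus $A_i\subset T\times1$ between $d_i$ and $d_{i+1}$ abuts $Q\times1$ for odd $i$, and $Q\times\{-1\}$ for even $i$. The boundary orientation of $d_i$ is $\mu$ for odd $i$, and $\mu^{-1}$ for even $i$. The boundary of $B$ consists of $T=T\times0$ and two closed surfaces $\partial_\pm B\supset Q\times\{\pm1\}$ of genus $3$.

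For odd $p\ge5$, let $B_p$ be obtained by filling $T$ along $\mu^p\lambda^{-2}$. Orient the core $\gamma$ of the filling so that
$$\mu=\gamma^2,\qquad\lambda=\gamma^p .$$
Then $B_p$ is a book with one page and one binding, of valence $6$ and degree $2$. Its outgoing boundary is $\partial_+B$.

Let $\lambda\times1$ cross $d_i\times[-1,1]$ along $x_i\times[-1,1]$. Remove from $\lambda\times1$ a point of $A_6$ lying between $d_6$ and the seam, and use the remaining contractible set as base point. An arc in $Q$ from $x_i$ to $x_j$ then defines an element of $\pi_1(B)$.

Cut $Q$ along two disjoint curves $c_2,c_3$ into three pieces:
$$\partial Q_1=d_1\cup d_2\cup c_2\cup c_3,\qquad\partial Q_2=d_3\cup d_6\cup c_2,\qquad\partial Q_3=d_4\cup d_5\cup c_3 .$$
Choose simple arcs $u_2\subset Q_2$ from $x_3$ to $x_6$, and $u_3\subset Q_3$ from $x_4$ to $x_5$. Choose simple arcs $u_0,u_1\subset Q_1$ from $x_1$ to $x_2$, with disjoint interiors, whose union cobounds an annulus with $c_3$. Put
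$$w=u_0u_1^{-1}.$$

Orient $c_2$ and $c_3$ as boundary components of $Q_1$. Up to conjugacy, they represent
\begin{equation}\label{inside}
c_2=[\mu,u_2]\ \text{ in }Q_2,\qquad c_3=[\mu,u_3^{-1}]\ \text{ in }Q_3 .
\end{equation}
The surface $Q_1$ is a regular neighborhood of $d_1\cup u_0\cup u_1\cup d_2$. So there are signs $\delta,\epsilon$ such that, up to conjugacy,
\begin{equation}\label{outside}
c_3^{\delta}=w,\qquad c_2^{-\delta}=\mu^{\epsilon}u_0\mu^{-\epsilon}u_1^{-1}=[\mu^\epsilon,u_0]\,w\qquad\text{in }Q_1 .
\end{equation}
The exponents of $c_2$ and $c_3$ are opposite because the two loops run along $u_0$ in the same direction, on opposite sides of it.

Joining these arcs by the arcs of $\lambda$ in the annuli $A_i$ gives simple closed curves $e_1,e_2\subset\partial_+B$ and $f_1,f_2\subset\partial_-B$:
$$
\begin{array}{ll}
e_1=u_0^{-1}\ \text{ crosses }A_1,\qquad & e_2=u_3u_2^{-1}\ \text{ crosses }A_3,A_5,\\[2pt]
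f_1=u_3^{-1}\ \text{ crosses }A_4, & f_2=u_1u_2\lambda\ \text{ crosses }A_2,A_6 .
\end{array}
$$
Multiplying out, we find
\begin{equation}\label{relation}
\lambda=f_1\,e_2\,e_1\,w\,f_2 .
\end{equation}

\subsection{The block}

Let $\Sigma_+^1,\Sigma_+^2\subset\partial_+B$ be thin regular neighborhoods of the union of $e_1$ with the seam of $A_1$, and of the union of $e_2$ with the seam of $A_3$. Define $\Sigma_-^1,\Sigma_-^2\subset\partial_-B$ in the same way, using $f_1$ with $A_4$ and $f_2$ with $A_6$. These are four disjoint one-holed tori, and they miss the copies of $c_2$ and $c_3$. Identify $\Sigma_+^i$ with $\Sigma_-^i$ by a homeomorphism under which
\begin{equation}\label{clasp}
\mu\mapsto f_i^{-1},\qquad e_i\mapsto\mu^{-1},
\end{equation}
and call the resulting surface $\Sigma^i$. Both $e_i$ and $f_i$ cross the seams in the direction of $\lambda$. So this identification reverses the boundary orientation of $\partial B$, as it should.

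Let $C_\pm$ be the closure of $\partial_\pm B-(\Sigma^1_\pm\cup\Sigma^2_\pm)$, a torus with two holes. Let $P$ be a connected surface of positive genus with two boundary components. Let $B'$ be the book with pages over $\Sigma^1,\Sigma^2,C_+,C_-,P$ and with two bindings $J_1,J_2$ of valence $4$ and degree $1$. The pages around $J_i$ are, in cyclic order,
$$\Sigma^i,\quad C_+,\quad P,\quad C_-,$$
and the annulus between the first two is incoming. We attach the pages so that the incoming boundary of $B'$ consists of a copy of $\partial_+B$ and the surface $R_-=P\cup C_-$. The outgoing boundary consists of a copy of $\partial_-B$ and the surface $R_+=C_+\cup P$.

Glue $B'$ to $B$ along $\partial_+B$ and $\partial_-B$, so that the bindings $J_i$ meet $\partial_\pm B$ in thin collars of $\partial\Sigma^i_\pm$. The result is our {\em block} $W$, with
$$\partial W=T\sqcup R_-\sqcup R_+ .$$
It does not depend on $p$. Its filling $W_p=B_p\cup B'$ carries a nonsingular flow which enters through $R_-$ and leaves through $R_+$.

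By (\ref{clasp}), the elements $e_1,e_2,f_1,f_2$ are all conjugate to $\mu^{-1}$ in $\pi_1(W)$. By (\ref{inside}) and (\ref{outside}), $w$ is conjugate to $[\mu,u_3^{-1}]^{\pm1}$. Hence
\begin{equation}\label{ribbon}
w=(g\mu g^{-1})(g'\mu^{-1}g'^{-1})\qquad\text{for some }g,g'\in\pi_1(W).
\end{equation}
So (\ref{relation}) writes $\lambda$ as a product of six conjugates of $\mu^{\pm1}$, {\em exactly one} of which has exponent $+1$. This is the purpose of the construction.

\begin{lem}\label{inequality}
If $\pi_1(W_p)$ acts on $\R$ preserving orientation and $\gamma$ is positive, then $g\mu g^{-1}\ge\mu^2$.
\end{lem}

\begin{proof}
Every conjugate of $\mu$ is positive. By (\ref{ribbon}) and (\ref{relation}),
$$g\mu g^{-1}\ \ge\ w\ =\ e_1^{-1}e_2^{-1}f_1^{-1}\,\lambda\,f_2^{-1}\ \ge\ \lambda\ =\ \gamma^p\ \ge\ \gamma^4\ =\ \mu^2 .$$
\end{proof}

\begin{lem}\label{tori}
The block $W$ is irreducible, its boundary is incompressible, and every incompressible torus in it is parallel to $T$.
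\end{lem}

\begin{proof}
The first two statements hold because they hold for $B$ and $B'$. Suppose an incompressible torus meets $\partial_+B\cup\partial_-B$ minimally and nontrivially. Then it is cut into essential annuli in $B$ and in $B'$.

The pages over $C_\pm$ and $P$ each have a side in $\partial W$. Also $J_i$ has degree $1$ and meets each of $\partial_\pm B$ in a single annulus. So each of our annuli in $B'$ is isotopic to $c\times[-1,1]$, for an essential or boundary parallel curve $c$ in some $\Sigma^i$.

Both ends of such an annulus lie on essential annuli in $B$, so they can be isotoped off the seams of $B$. By (\ref{clasp}), $c$ can then be isotoped off two dual curves in $\Sigma^i$. Thus $c=\partial\Sigma^i$.

We cannot have $i=2$. The seam of $A_5$ meets $e_2$ once, so it cannot be isotoped out of $\Sigma_+^2$. It is disjoint from the seam of $A_3$ and not parallel to it, so it cannot be isotoped into $\Sigma_+^2$ either. It therefore meets $\partial\Sigma_+^2$ essentially.

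Hence every curve of intersection is parallel to $\partial\Sigma_+^1$ or $\partial\Sigma_-^1$, and both occur. These curves separate $\partial_+B$ and $\partial_-B$ respectively. In particular $\partial\Sigma_+^1$ is not a seam of $B$, so an essential annulus in $B$ starting there is vertical. Its other end is a curve of $Q\times\{-1\}$ enclosing $d_1$ and $d_2$. This curve does not separate $\partial_-B$, since $A_2$ joins $d_2$ to $d_3$. This is a contradiction.

So every incompressible torus can be isotoped into one of the two books, and is parallel to $T$.
\end{proof}

\subsection{A representation}

We now show that the hypothesis of Lemma~\ref{inequality} can be satisfied, and in a way that is compatible with the flow. As in \cite{Ca99}, we start with a periodic action and reglue it by homeomorphisms which do not respect the period. In this subsection we take $P=\Sigma^1\#\Sigma^2$.

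Let $G$ be the universal cover of $PSL(2,\R)$, acting on $\R$ so that its center is generated by $z(x)=x+1$. Let $\tau$ denote translation number. For $f\in G$ we have $|f(x)-x-\tau(f)|\le1$. If $\tau(f)\ne0$ then $f$ is positive or negative, according to the sign of $\tau(f)$. A commutator in $G$ moves points by at most $2$.

Send $\gamma$ to the lift with $\tau=1$ of a hyperbolic isometry with large translation length. To lighten the notation, we use the same letters for group elements and their images. Let $h\in G$ cover a rotation through $\pm\pi/2$ about a point on the axis of $\gamma$, and put
$$\nu=h\mu h^{-1},\qquad\nu'=h^{-1}\mu h .$$
These elements are positive. The images of $\mu,\nu$ in $PSL(2,\R)$ are standard generators for a hyperbolic one-holed torus, so $\tau([\mu,\nu])=\pm1$. Since $[\mu,\nu']$ is conjugate to $[\mu,\nu]^{-1}$, we can obtain either sign by replacing $h$ with $h^{-1}$ if necessary.

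Let $B_p^c$ be $B_p$ cut along the annuli $(c_2\cup c_3)\times[-1,1]$, which are unions of orbit segments. Its fundamental group is free on $\gamma,u_0,u_1,u_2,u_3$. Map it to $G$ by
$$u_0=\nu',\qquad u_1=\nu'^{-1}\lambda^{-1}\nu^{-2},\qquad u_2=\nu^2,\qquad u_3=\nu .$$
Then
$$e_1=f_2=\nu'^{-1},\qquad e_2=f_1=\nu^{-1},\qquad w=\nu'\nu^2\lambda\nu'\ge\gamma^p .$$
So (\ref{clasp}) is realized by $x\mapsto hxh^{-1}$ for $i=1$, and by $x\mapsto h^{-1}xh$ for $i=2$.

Let $Z$ be the union of $B_p^c$, the pages over $\Sigma^1$ and $\Sigma^2$, and the bindings $J_1$ and $J_2$. Its fundamental group is an HNN extension of $\pi_1(B_p^c)$. The stable letters $t_1,t_2$ follow the flow through the two pages. For any integer $q$, we extend our homomorphism to $\pi_1(Z)\to G$ by
$$t_1=z^qh^{-1},\qquad t_2=z^qh .$$
The core of $J_i$ is freely homotopic to $\partial\Sigma^i$, so its image is conjugate to $[\mu,\nu]^{\pm1}$. Direct the flow in $J_i$ so that this closed orbit has $\tau=1$.

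Next we reglue the two annuli. Since $p\ge5$, the element $w$ moves every point up by at least $4$. So $w$ and $[\mu^\epsilon,u_0]w$ are both positive. By (\ref{outside}), on the $Q_1$ side one of $c_2,c_3$ is positive and the other is negative. By (\ref{inside}), on the other side they are conjugate to
$$[\mu,\nu^2]=[\mu,\nu]\cdot\nu[\mu,\nu]\nu^{-1}\qquad\text{and}\qquad[\mu,\nu^{-1}]=\nu^{-1}[\mu,\nu]^{-1}\nu .$$
Again one is positive and the other negative. We make the choice between $h$ and $h^{-1}$ for which the signs on the two sides agree. Then the two copies of each $c_j$ are conjugate in $\Homeo(\R)$, and the representation extends over the regluing.

The pages over $C_\pm$ add nothing to the fundamental group. The representation extends over the page over $P$, by pinching $P$ to $\Sigma^1\vee\Sigma^2$. We obtain
$$\rho_p\colon\pi_1(W_p)\to\Homeo(\R).$$

\begin{lem}\label{orbits}
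For suitable $q$ there is a finite set $\Phi\subset\pi_1(W_p)$ such that every orbit segment $\sigma$ in $W_p$ satisfies
$$\rho_p[\sigma]\ \ge\ \rho_p\bigl(s\,\gamma^{\lfloor|\sigma|\rfloor}s'\bigr)\qquad\text{for some }s,s'\in\Phi .$$
\end{lem}

\begin{proof}
An orbit which meets the page over $C_+$ or $P$ goes straight on to leave through $R_+$. One which meets the page over $C_-$ or $P$ has just entered through $R_-$. So apart from initial and final pieces of bounded duration, $\sigma$ is an orbit segment of $Z$. It suffices to treat such segments, for which $\rho_p[\sigma]\in G$.

Suppose $\sigma$ passes $r$ times from $B_p^c$ into $B'$. It is a union of at most $2r+2$ pieces, each contained in one page or one binding. The cores of all three bindings have $\tau=1$. So for the representation with $q=0$ there is an integer $C$ such that each piece $\sigma'$ moves every point up by at least $|\sigma'|-C$. Enlarging $C$, we may assume that the total exponent of $t_1,t_2$ in $[\sigma]$ is at least $r-C$. Since $z$ is central, for general $q\ge0$ we get
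$$\rho_p[\sigma](x)-x\ \ge\ |\sigma|-(2r+2)C+q(r-C).$$
Take $q=2C$. Then the right side is $|\sigma|-C'$, with $C'$ a constant. As $\gamma^j(x)\le x+j+1$ for every integer $j$, we have $\rho_p[\sigma]\ge\gamma^{\lfloor|\sigma|\rfloor-C'-1}$.
\end{proof}

\section{Closing up}\label{closing}

An orbit which crosses $W_p$ may lose ground, because of the factors $s,s'$ in Lemma~\ref{orbits}. We want to glue $R_+$ to $R_-$ so that each return gains more than was lost. We also need one gluing map which works for every $p$.

\subsection{Adjoining a large translation}

The infinite products in the next proof are borrowed from the study of distortion in groups of homeomorphisms; see \cite{CF,LM}.

\begin{lem}\label{translation}
Let $\Gamma_0$ be a finitely generated group. There are a group $\Gamma$ with a finite generating set, a homomorphism $\iota\colon\Gamma_0\to\Gamma$, and an automorphism $\alpha$ of $\Gamma$ with the following property. Every representation $\rho_0\colon\Gamma_0\to\Homeo(\R)$ can be conjugated so that, for every integer $m$, there is a representation $\rho$ of
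$$\Gamma\rtimes_\alpha\Z=\langle\Gamma,t\mid tat^{-1}=\alpha(a)\rangle$$
in $\Homeo(\R)$ for which $\rho\circ\iota=\rho_0$, $\rho(t)(x)=x+m$, and each generator of $\Gamma$ moves points by at most $1$.
\end{lem}

\begin{proof}
The pointwise maximum of $x\mapsto x+1$, the images of the generators of $\Gamma_0$, and their inverses is a positive homeomorphism. Conjugate it to $x\mapsto x+\frac1{20}$. The image of each generator now moves points by at most $\frac1{20}$. It agrees on $\Z+[-\frac1{10},\frac1{10}]$ with a homeomorphism supported in $\Z+[-\frac14,\frac14]$. So it is the product of this homeomorphism and one supported in $\Z+[\frac1{10},\frac9{10}]$.

Let $f$ be one of these two factors. It is supported in $\Z+I_0$, where $I_0$ is a compact interval of length less than $1$. Choose a compact interval $I$ of length less than $1$ with $I_0$ in its interior. Choose $b$ supported in $\Z+I$ and commuting with $x\mapsto x+1$, such that the intervals $b^j(I_0)$ are disjoint. Then $a=\prod_{j\ge0}b^jfb^{-j}$ is supported in $\Z+I$, and $[a,b]=f$.

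Choose $s,s'$ commuting with $x\mapsto x+1$ and preserving an interval of length $1$ about $I$, so that the intervals
$$s^j(I)\quad(j\in\Z),\qquad s'^j(I)\quad(j\ne0)$$
are pairwise disjoint. To do so, choose $s$ first, and then take $s'$ supported near $\Z+I$. Let $t(x)=x+m$, and put
$$\hat a=\prod_{j\in\Z}(ts)^j\,a\,(ts)^{-j},\qquad\hat b=\prod_{j\in\Z}(ts')^j\,b\,(ts')^{-j}.$$
The $j$th factor of $\hat a$ is supported in $\Z+s^j(I)$, and similarly for $\hat b$. So these products are homeomorphisms, and like $s,s'$ they move points by at most $1$. They restrict to $a,b$ on $\Z+I$, and no point outside this set is moved by both. Hence $[\hat a,\hat b]=f$. Moreover $\hat a$ commutes with $ts$ and $\hat b$ commutes with $ts'$. Thus conjugation by $t$ acts as
\begin{equation}\label{auto}
s\mapsto s,\qquad s'\mapsto s',\qquad\hat a\mapsto s^{-1}\hat as,\qquad\hat b\mapsto s'^{-1}\hat bs' .
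\end{equation}

These formulae depend neither on $\rho_0$ nor on $m$. Take the free group on two quadruples of symbols $(\hat a_i,\hat b_i,s_i,s_i')$, $i=1,2$, for each generator of $\Gamma_0$. Let $\alpha$ be its automorphism given by (\ref{auto}). Let $\iota$ send that generator to $[\hat a_1,\hat b_1][\hat a_2,\hat b_2]$. Finally let $\Gamma$ be the quotient by the relations $\alpha^j(\iota(r))=1$, for all $j\in\Z$ and all relators $r$ of $\Gamma_0$. The homeomorphisms constructed above satisfy these relations.
\end{proof}

We apply the lemma to
$$\Gamma_0=\langle\pi_1(W),y_2,y_3\mid y_kxy_k^{-1}=x^k\text{ for }x\in\pi_1(T),\ k=2,3\rangle .$$
Each $\rho_p$ defines a representation of $\pi_1(W)$. It extends to $\Gamma_0$, because the positive element $\rho_p(\gamma)$ is conjugate to its square and to its cube. The letters $y_k$ are there to ensure that $[T]=4[T]=9[T]$, and hence
$$[T]=0\quad\text{in }H_2(\Gamma_0).$$

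\subsection{The gluing map}

The following lemma is due to Livingston \cite{Li}. We recall the proof, since our group is infinite.

\begin{lem}\label{stable}
Let $\varphi_i\colon\pi_1(R_i)\to\Gamma$, $i=1,2$, be surjections from the groups of closed oriented surfaces of the same genus, defining the same class in $H_2(\Gamma)$. After summing both surfaces with sufficiently many tori, each mapped trivially to $\Gamma$, there is a based orientation preserving diffeomorphism $\psi\colon R_1\to R_2$ with $\varphi_1=\varphi_2\psi_*$.
\end{lem}

\begin{proof}
Oriented bordism agrees with homology in dimension $2$. So there is a connected cobordism from $R_1$ to $R_2$ over $K(\Gamma,1)$. A Heegaard surface of this cobordism is obtained from either $R_i$ by adding $1$--handles, whose belt circles map trivially. Since $\varphi_i$ is onto, we can slide a foot of each handle around $R_i$ until a loop running over the handle maps trivially too. This identifies the Heegaard surface with a stabilization of each $(R_i,\varphi_i)$. The remaining ambiguity is an inner automorphism of $\Gamma$, which can be removed by dragging the base point.
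\end{proof}

Given a closed oriented surface $H$, let $W^H$ be the block obtained by replacing $P$ with $P\#H$. This replaces $R_\pm$ with $R_\pm\#H$, which we continue to call $R_\pm$. Pinching gives a map $\pi_1(W^H)\to\pi_1(W)*\pi_1(H)$. So a homomorphism $\pi_1(H)\to\Gamma$, together with $\iota$, defines
$$\varphi\colon\pi_1(W^H)\to\Gamma .$$
Let $\varphi_\pm$ be its restrictions to $R_\pm$, using base points joined by a vertical segment of the page over $P\#H$.

We choose $H$ in three steps. First we make $\pi_1(H)\to\Gamma$ onto, so that both $\varphi_\pm$ are onto. Next we add to $H$ a copy of $(R_-,\varphi_-)$ with reversed orientation, so that $\varphi_-$ represents $0$ in $H_2(\Gamma)$. Since $\partial W^H$ is null-homologous and $[T]=0$, the same is then true of $\varphi_+$. Finally we add trivially mapped tori, at least one of them. By Lemma~\ref{stable} we obtain $\psi\colon R_+\to R_-$ with
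\begin{equation}\label{glue}
\varphi_+=\alpha\circ\varphi_-\circ\psi_* .
\end{equation}
Here both surfaces are oriented by the flow. Let $N$ be obtained from $W^H$ by gluing $R_+$ to $R_-$ using $\psi$, and let $R\subset N$ be the image of $R_\pm$. Its boundary is $\partial N=T$.

\begin{lem}\label{hyperbolic}
The map $\psi$ can be chosen to satisfy (\ref{glue}) and so that the interior of $N$ is hyperbolic.
\end{lem}

\begin{proof}
Dehn twists about simple curves in $\ker\varphi_-$ preserve $\varphi_-$. We claim that every essential simple curve $c\subset R_-$ meets one of these curves essentially. Let $a,a'\in\ker\varphi_-$ be dual curves in a trivially mapped torus summand, and suppose $c$ misses both. Choose a simple curve $b$ meeting $a$ once and meeting $c$ essentially. The boundary of a neighborhood of $a\cup b$ lies in $\ker\varphi_-$. It meets $c$ essentially, because $c$ meets $b$, misses $a$, and is not parallel to $a$. This proves the claim.

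So these twists generate an infinite group preserving no essential multicurve. By Ivanov's theorem \cite{Iv} it contains a pseudo-Anosov map $\theta$. Every $\theta^k\psi$ satisfies (\ref{glue}).

Lemma~\ref{tori} applies to $W^H$, which has three boundary components and so is not an $I$--bundle. Its characteristic submanifold therefore meets $R_\pm$ in proper subsurfaces. So there are essential curves $c_\pm\subset R_\pm$ off which the boundary of every essential annulus can be isotoped. By \cite{MM}, the distance from $\theta^k\psi(c_+)$ to $c_-$ in the curve complex tends to infinity with $k$. Replace $\psi$ by some $\theta^k\psi$ for which it is at least $3$.

If an incompressible torus in $N$ met $R$ minimally and nontrivially, a curve of intersection would be within distance $1$ of both $\psi(c_+)$ and $c_-$. So every incompressible torus can be isotoped off $R$, and is parallel to $T$ by Lemma~\ref{tori}. Also $N$ is irreducible. It is not Seifert fibered, since it has boundary and contains the closed incompressible surface $R$ of genus at least $2$. Thurston's hyperbolization theorem now applies.
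\end{proof}

\subsection{The hyperbolic examples}

Fix $N$ as in Lemma~\ref{hyperbolic}. Let $M_p$ be its filling along $\mu^p\lambda^{-2}$. By the hyperbolic Dehn surgery theorem, $M_p$ is hyperbolic for large $p$. It is obtained from the filled block $W_p^H$ by gluing $R_+$ to $R_-$, so it carries a nonsingular flow.

\begin{lem}\label{exists}
For large odd $p$, the manifold $M_p$ has an $\R$--covered foliation.
\end{lem}

\begin{proof}
By (\ref{glue}), $\varphi$ extends to a homomorphism $\pi_1(N)\to\Gamma\rtimes_\alpha\Z$. It sends the stable letter crossing $R$ in the direction of the flow to $t$. Apply Lemma~\ref{translation} to $\rho_p$, with an integer $m$ to be chosen. The composite representation kills $\mu^p\lambda^{-2}$, because $\rho_p$ does. So it defines
$$\rho\colon\pi_1(M_p)\to\Homeo(\R).$$
The homeomorphism $\rho(\gamma)$ is positive and independent of $m$. Each element of $\pi_1(W_p^H)$ acts as a fixed word in the generators of $\Gamma$, so it moves points by an amount bounded independently of $m$.

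Let $\sigma$ be an orbit segment crossing $R$ exactly $r$ times, and cut it there into segments $\sigma_0,\dots,\sigma_r$ in $W_p^H$. Choosing the set $D$ inside one lift of $W_p^H$, we have
$$[\sigma]=(s_0[\sigma_0]s_0')\,t\,(s_1[\sigma_1]s_1')\,t\cdots t\,(s_r[\sigma_r]s_r'),$$
where the $s_i,s_i'$ lie in a fixed finite subset of $\pi_1(W_p^H)$. Lemma~\ref{orbits} remains true in $W_p^H$, with a finite set independent of $m$, since the only new orbits are vertical segments of a page. Put $j_i=\lfloor|\sigma_i|\rfloor$. Then there is a constant $C$, independent of $m$ and $\sigma$, such that
$$\rho(s_i[\sigma_i]s_i')(x)\ \ge\ \rho(\gamma)^{j_i}(x-C)-C\ \ge\ x-2C .$$
Choose $m\ge2C+1$. Composing these inequalities gives
$$\rho[\sigma](x)\ge x+r-2C,\qquad\text{and}\qquad\rho[\sigma](x)\ge\rho(\gamma)^{j_i}(x-C)-C\quad\text{for each }i .$$
If $|\sigma|$ is large, then either $r$ or some $j_i$ is large. So $\rho[\sigma](x)\to\infty$ as $|\sigma|\to\infty$ for each $x$, and Lemma~\ref{flow} applies.
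\end{proof}

It remains to check that Theorem~\ref{free} applies. Let $Y$ be the filling of $N$ along $\mu$, and let $K$ be its core. The six boundary curves of $Q\times0$ are meridians of $K$, so $Q\times0$ caps off to a sphere in $Y$. Consider a loop which goes up through $Q\times[-1,1]$, along $\partial_+B$ to $\Sigma^1_+$, through the page over $\Sigma^1$, and back along $\partial_-B$. It crosses this sphere once. So the sphere is nonseparating.

By (\ref{relation}), (\ref{clasp}) and (\ref{ribbon}), the curve $\lambda_0=\lambda\mu^4$ is null-homologous in $N$. So $K$ is null-homologous in $Y$, with Seifert longitude $\lambda_0$. Since $\mu^p\lambda^{-2}=\mu^{p+8}\lambda_0^{-2}$, we have
$$M_p=Y_{n/2},\qquad n=\pm(p+8).$$
In particular $H_1(M_p)=H_1(Y)\oplus\Z/(p+8)$, so the $M_p$ are pairwise distinct.

Now let $p$ be large and odd, and let $\F$ be any $\R$--covered foliation of $M_p$. By Theorem~\ref{free}, $\gamma$ has no fixed point in the leaf space. Orient the leaf space so that $\gamma$ is positive. Lemma~\ref{inequality} gives $g\mu g^{-1}\ge\mu^2$, and so $\F$ is not uniform by Lemma~\ref{obstruction}. Since uniform foliations are $\R$--covered, $M_p$ has none. Together with Lemma~\ref{exists}, this gives our main result:

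\begin{thm}\label{main}
There are infinitely many closed orientable hyperbolic $3$--manifolds which admit a co-orientable $\R$--covered foliation, but admit no co-orientable uniform foliation. In particular they admit no co-orientable slithering over $S^1$.
\end{thm}

\begin{rmk}
The element $g$ of (\ref{ribbon}) does not depend on the foliation. In every $\R$--covered foliation of $M_p$, it preserves one leaf and pushes another off to an end of the leaf space. This behavior cannot be removed by changing the foliation. On the other hand $M_p$ has a finite cover which fibers \cite{Ag}, and that cover does have a uniform foliation.
\end{rmk}

\begin{rmk}
Co-orientability is used in Section~\ref{floer}, and again in Lemma~\ref{inequality}, where conjugates of a positive element must be positive. We do not know whether the manifolds $M_p$ carry uniform foliations which are not co-orientable.
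\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ag} I Agol, {\em The virtual Haken conjecture}, with an appendix by I Agol, D Groves and J Manning, Doc. Math. 18 (2013).

\bibitem{Bo} J Bowden, {\em Approximating $C^0$--foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem{Ca99} D Calegari, {\em $\R$--covered foliations of hyperbolic $3$--manifolds}, Geom. Topol. 3 (1999) 137--153.

\bibitem{Ca00} D Calegari, {\em The geometry of $\R$--covered foliations}, Geom. Topol. 4 (2000).

\bibitem{Ca01} D Calegari, {\em Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem{CF} D Calegari, M Freedman, {\em Distortion in transformation groups}, with an appendix by Y de Cornulier, Geom. Topol. 10 (2006).

\bibitem{Can} A Candel, {\em Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem{CKR} V Colin, W Kazez, R Roberts, {\em Taut foliations}, Comm. Anal. Geom. 27 (2019).

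\bibitem{Fe02} S Fenley, {\em Foliations, topology and geometry of $3$--manifolds: $\R$--covered foliations and transverse pseudo-Anosov flows}, Comment. Math. Helv. 77 (2002).

\bibitem{FP} S Fenley, R Potrie, {\em Minimality of the action on the universal circle of uniform foliations}, Groups Geom. Dyn. 15 (2021); arXiv:2001.05522.

\bibitem{Hu} Y Hu, {\em Euler class of taut foliations and Dehn filling}, Comm. Anal. Geom. 31 (2023).

\bibitem{Iv} N Ivanov, {\em Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc. (1992).

\bibitem{KR} W Kazez, R Roberts, {\em $C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem{LM} F Le Roux, K Mann, {\em Strong distortion in transformation groups}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem{Li} C Livingston, {\em Stabilizing surface symmetries}, Michigan Math. J. 32 (1985).

\bibitem{MM} H Masur, Y Minsky, {\em Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999).

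\bibitem{Ni} Y Ni, {\em Non-separating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013); numbering as in arXiv:0902.4034.

\bibitem{OS04} P Ozsv\'ath, Z Szab\'o, {\em Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004) 311--334.

\bibitem{OS11} P Ozsv\'ath, Z Szab\'o, {\em Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{RSS} R Roberts, J Shareshian, M Stein, {\em Infinitely many hyperbolic $3$--manifolds which contain no Reebless foliation}, J. Amer. Math. Soc. 16 (2003).

\bibitem{Th97} W Thurston, {\em Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\end{thebibliography}

\end{document}
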